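\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\imp}{\rightarrow}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rrt}{\mathsf{RRT}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\dnrzp}{\mathsf{DNR}[\emptyset']}

\title{A shortcut from thin sets to rainbows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patey proved that the thin set theorem for pairs implies the rainbow Ramsey
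theorem for pairs over $\rca$. His proof produces a function diagonally
non-computable relative to the jump, and then appeals to a theorem of Miller to
obtain a rainbow. We give a direct and self-contained proof of this implication
in about a page. It applies the thin set theorem once and involves no jump, no
limit approximation and no preliminary reduction of the coloring.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics compares theorems by asking which ones imply which others
over a base theory, $\rca$, whose comprehension is limited to $\Delta^0_1$
formulas and whose induction is limited to $\Sigma^0_1$
formulas~\cite{Simpson}. Ramsey's theorem for pairs has many inequivalent
consequences in this setting. An implication between two of them is sometimes
proved by way of a computability-theoretic principle, although both statements
are purely combinatorial. In this paper we remove such a detour.

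\subsection{Rainbows and thin sets}

The first of our two principles asks for a set on which no color is repeated,
and the second for a set on which some color is missing.

\begin{definition}[Rainbow Ramsey theorem]
A coloring $f : [\Nb]^2 \to \Nb$ is \emph{$k$-bounded} if no color is given to
more than $k$ pairs. A set $R$, finite or infinite, is an \emph{$f$-rainbow} if
distinct pairs from $R$ have distinct colors. $\rrt^2_k$ asserts that each
$k$-bounded coloring has an infinite rainbow.
\end{definition}

\begin{definition}[Thin set theorem]
A set $H$ is \emph{thin} for $g : [\Nb]^2 \to \Nb$ if some $i \in \Nb$ lies
outside $g([H]^2)$. We then say that $H$ \emph{omits} $i$. $\ts(2)$ asserts that
each $g : [\Nb]^2 \to \Nb$ has an infinite thin set.
\end{definition}

Csima and Mileti~\cite{CM} computed rainbows from 2-random reals, and Conidis
and Slaman~\cite{CS} carried out their argument in $\rca$. The thin set theorem
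is due to Friedman. Cholak, Giusto, Hirst and Jockusch~\cite{CGHJ} studied it
together with the free set theorem, which implies it. Wang~\cite{WangWeak}
derived $\rrt^2_2$ from the free set theorem for pairs, and Kang~\cite{Kang}
asked whether $\ts(2)$ is enough. Patey~\cite[Corollary~4.9]{Patey} answered the
question (see also~\cite[Section~9.1]{Thesis}):
\[
\rca \vdash \ts(2) \imp \rrt^2_2.
\]
This is the theorem that we reprove. We do not treat the separate results
of~\cite{Patey} on the atomic model theorem, the Erd\H{o}s--Moser theorem and
stable colorings.

\subsection{Bypassing the jump}

Patey's proof has two halves, which meet at the principle $\dnrzp$: for each set
$X$ there is a function $h$ such that $h(e) \neq \Phi^{X'}_e(e)$ for all~$e$.
The first half, $\ts(2) \imp \dnrzp$, is proved in~\cite{Patey}; the version
without the jump is due to Rice~\cite{Rice}. The second half,
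$\dnrzp \imp \rrt^2_2$, is where the rainbow is built. It is a theorem of
J.~Miller, quoted without proof in~\cite{Patey} and cited as unpublished
in~\cite{CDHJSW,HR}. We know of no earlier proof that avoids it.

The difficulty in building a rainbow is that a finite rainbow may have no
further extension. Our observation is that the thin set $H$ can be used twice.
Its initial segments tell us which element to add next, and its large elements
witness that the resulting rainbow can be extended again. The same set of
witnesses serves throughout, so the dead ends never have to be approximated or
counted. The rainbow itself need not be a subset of~$H$.

Two ingredients are borrowed. Choosing the next element of a rainbow by its
position among the possible extensions comes from the randomized construction of
Csima and Mileti~\cite[Section~3]{CM}; see also
Wang~\cite[Section~2]{WangTriples}, whose forcing keeps an infinite reservoir of
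possible extensions and shrinks it as the rainbow grows. Letting each
requirement color one unused pair $\{z,s\}$, afresh for each $s$, goes back to
Jockusch~\cite[Theorem~3.1]{Jockusch}. It is the device of the first half of
Patey's proof, and is also used by Mimouni and Patey~\cite{MP}. No result of
these papers is assumed. Section~\ref{sect:main} contains the whole proof, and
Section~\ref{sect:dnc} compares it with the route through $\dnrzp$.

\subsection{Notation}

We write $f(x,y)$ for $f(\{x,y\})$ when $x < y$. For a set $A$, we let
$A \uh x = A \cap [0,x)$, and $x > A$ means that $x$ exceeds every element
of~$A$. We denote by $D_n$ the finite set such that $n = \sum_{z \in D_n} 2^z$.
Each finite set is $D_n$ for exactly one $n$, its \emph{code}, and
$D_n \subseteq [0,n)$. For each length, $\tuple{\cdots}$ is a primitive
recursive bijection from the tuples of that length onto $\Nb$. Inside a tuple, a
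finite set stands for its code.

\section{Thin set and rainbow Ramsey theorems}\label{sect:main}

We begin by attaching a finite set to each one-point extension of a rainbow.

\begin{definition}[Label]
Fix a coloring $f : [\Nb]^2 \to \Nb$. For a finite set $F$, let
\[
V(F) = \{ x > F : F \cup \{x\} \text{ is an $f$-rainbow} \}.
\]
The \emph{label} of an element $x \in V(F)$ is the set $L(F,x) = D_n$, where
$n = |V(F) \uh x|$.
\end{definition}

In other words, the elements of $V(F)$ are labeled $D_0, D_1, \dots$ in
increasing order. The relation $x \in V(F)$ and the function $L$ are primitive
recursive in $f$, and two properties are immediate.
\begin{itemize}
\item[(L1)] $L(F,x) \subseteq [0,x)$ for every $x \in V(F)$.
\item[(L2)] If $V(F)$ is infinite, then every finite set is the label of some
$x \in V(F)$.
\end{itemize}

The plan is to record a collision $f(a,s) = f(x,s)$ by giving color $i$ to a
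pair $\{z,s\}$ with $z$ in the label of $x$. If both $s$ and the label lie in a
set omitting $i$, there can be no such collision.

\begin{theorem}[Patey~\cite{Patey}]\label{thm:main}
$\rca \vdash \ts(2) \imp \rrt^2_2$
\end{theorem}

\begin{proof}
Let $f : [\Nb]^2 \to \Nb$ be 2-bounded. We define $g : [\Nb]^2 \to \Nb$ by
assigning the values $g(z,s)$, $z < s$, separately for each $s$, in steps
$t = 0, \dots, s-1$. Step $t = \tuple{i,F,a}$ is as follows.
\begin{quote}
If $a \in F$, look for an $x \in V(F) \uh s$ such that $f(x,s) = f(a,s)$.
If there is one, take the least $z \in L(F,x)$ for which $g(z,s)$ is still
undefined, and set $g(z,s) = i$.
\end{quote}
There is at most one such $x$, because $x > a$ and $f$ is 2-bounded, and
$z < s$ by (L1). The step does nothing if $a \notin F$ or if $x$ or $z$ does not
exist. After the last step, set the remaining values $g(z,s)$ to~$0$. The
coloring $g$ is primitive recursive in $f$.

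By $\ts(2)$, fix an infinite set $H$ and a color $i \notin g([H]^2)$. For each
finite set $F$, let $H_F$ be the shortest initial segment of $H$ such that
\[
|H_F| > \tuple{i,F,a} \quad \text{for every } a \in F.
\]

\begin{claim}\label{claim:collision}
If $x \in V(F)$ and $L(F,x) = H_F$, then $f(a,s) \neq f(x,s)$ for every
$a \in F$ and every $s \in H$ greater than $x$.
\end{claim}
\begin{proof}
Suppose that $f(a,s) = f(x,s)$, and let $t = \tuple{i,F,a}$. By (L1),
$t < |H_F| \leq x < s$, so step $t$ is performed for $s$, and it finds $x$. The
earlier steps have assigned at most $t < |H_F|$ values. Hence step $t$ sets
$g(z,s) = i$ for some $z \in H_F$. This is impossible, since $z, s \in H$.
\end{proof}

Call a finite set $F$ \emph{good} if every $x \in F$ satisfies
\[
x \in V(F \uh x) \quad \text{and} \quad L(F \uh x, x) = H_{F \uh x}.
\]
The empty set is good. A nonempty good set is an $f$-rainbow, as one sees by
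taking $x = \max F$.

\begin{claim}\label{claim:infinite}
If $F$ is good, then $V(F)$ contains every sufficiently large element of $H$.
\end{claim}
\begin{proof}
At most $2\binom{|F|}{2}$ pairs have their color in $f([F]^2)$. Let $s \in H$ be
greater than the elements of $F$ and of these pairs. The colors $f(a,s)$ for
$a \in F$ then lie outside $f([F]^2)$. They are pairwise distinct, since for
$a < x$ in $F$, Claim~\ref{claim:collision} applied to $F \uh x$ gives
$f(a,s) \neq f(x,s)$. So $F \cup \{s\}$ is an $f$-rainbow.
\end{proof}

By Claim~\ref{claim:infinite} and (L2), for each good $F$ there is an
$x \in V(F)$ with label $H_F$, and $F \cup \{x\}$ is again good. Starting from
$F_0 = \emptyset$ and repeating this operation, we obtain finite $f$-rainbows
$F_0 \subsetneq F_1 \subsetneq \cdots$. Their union is an infinite $f$-rainbow.
\end{proof}

\begin{remark}[Formalization]
We spell out why $\rca$ suffices. It proves that functions are closed under
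primitive recursion and total minimization, and that an unbounded set can be
enumerated in increasing order~\cite[Section~II.3]{Simpson}. The last fact gives
(L2) and the function $F \mapsto H_F$. It also gives the bound in
Claim~\ref{claim:infinite}: the pairs in question form a set by $\Delta^0_1$
comprehension, and if this set were unbounded, three of its first
$2\binom{|F|}{2}+1$ members would have the same color.

Goodness is $\Delta^0_1$ in $f \oplus H$. The operation
$F \mapsto F \cup \{x\}$, extended by the identity on the sets that are not
good, is therefore a total function by minimization. The sequence $(F_n)$ exists
by primitive recursion, and each $F_n$ is good and has size $n$ by $\Sigma^0_1$
induction. The union exists because $x$ belongs to it if and only if
$x \in F_{x+1}$.
\end{remark}

The proof computes the rainbow uniformly from $f$, $H$ and $i$. It also applies
to an arbitrary bound $k$, standard or not.

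\begin{corollary}
$\rca \vdash \ts(2) \imp (\forall k)\rrt^2_k$
\end{corollary}
\begin{proof}
Let $f$ be $k$-bounded. Index the steps by $t = \tuple{i,F,a,j}$, and let step
$t$ use the $(j+1)$-th element $x \in V(F) \uh s$ such that $f(x,s) = f(a,s)$,
if it exists. Require $|H_F| > \tuple{i,F,a,j}$ for all $a \in F$ and $j < k$.
In Claim~\ref{claim:collision}, the element $x$ is found at step
$\tuple{i,F,a,j}$ for some $j < k$. In Claim~\ref{claim:infinite}, the bound
becomes $k\binom{|F|}{2}$. The rest is unchanged.
\end{proof}

\section{Relation with diagonal non-computability}\label{sect:dnc}

This section is not needed for Theorem~\ref{thm:main}. To show what has been
kept and what has been saved, we restate the first half of the original
proof~\cite[Theorem~4.8]{Patey} in our notation.

\begin{theorem}[Patey~\cite{Patey}, $\rca + \ts(2)$]\label{thm:dnc}
For every $p : \Nb^2 \to \Nb$ there is a function $h$ such that, for each $e$,
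$h(e) \neq p(e,s)$ for infinitely many $s$.
\end{theorem}
\begin{proof}
Define $g$ as before, except that step $\tuple{i,e}$ chooses $z$ in
$D_{p(e,s)} \uh s$. Let $H$ be an infinite set omitting $i$, and let $h(e)$ be
the code of the set of the first $\tuple{i,e}+1$ elements of $H$. If $s \in H$,
$s > h(e)$ and $p(e,s) = h(e)$, then step $\tuple{i,e}$ sets $g(z,s) = i$ for
some $z \in H$, a contradiction.
\end{proof}

When $p(e,s)$ approximates $\Phi^{X'}_e(e)$, this yields $\dnrzp$. The original
proof now keeps $h$ and discards $H$. To build a rainbow from $h$ and $f$ alone,
along the lines of~\cite{CM}, one would go on to
\begin{itemize}
\item[(i)] turn $h$ into a function escaping every $\Sigma^0_2$ set with a given
bound on its size~\cite[Theorem~5.5]{Patey};
\item[(ii)] pass to a subdomain on which pairs with different maxima have
different colors;
\item[(iii)] bound the size of the $\Sigma^0_2$ set of those $x \in V(F)$ for
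which $V(F \cup \{x\})$ is finite, assuming that $V(F)$ is infinite;
\item[(iv)] show with $\Sigma^0_1$ induction alone that the construction never
stops, although its natural invariant, ``$V(F)$ is infinite'', is $\Pi^0_2$.
\end{itemize}
In Section~\ref{sect:main}, Claim~\ref{claim:infinite} takes the place of these
four steps. It can do so because the disagreements in Theorem~\ref{thm:dnc}
occur on a tail of one and the same set $H$, whatever $e$ is. This information
is lost in the statement of $\dnrzp$.

Our argument is specific to pairs. For triples, a newly chosen element $x$ could
also create collisions $f(a,x,s) = f(b,x,s)$ between older elements $a$ and $b$,
and the labels do not prevent these. We do not know the answer to the following.

\begin{question}
Does the thin set theorem for triples imply $\rrt^3_2$ over $\rca$?
\end{question}

\end{document}
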